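\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Adjacencies, Hodge Ideals and $\mu$-constant Deformations]
{Adjacencies, Hodge Ideals and $\mu$-constant Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, under a gap condition on the spectra, the splittings of a semi-weighted homogeneous singularity depend only on its weights. We use this to answer a question of Teissier: the maximal number of singular points in a nearby fiber is the same for all ordinary $d$-fold points in $\C^n$ if and only if $1/n+1/d>1/2$.
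\end{abstract}

\maketitle

\section{Introduction}\label{s0}

Let $f:(\C^n,0)\to(\C,0)$, $n\ge 2$, be a holomorphic germ with an isolated singularity and Milnor number $\mu(f)$. Let $\delta(f)$ be the largest number of singular points which can lie on one fiber of an arbitrarily small deformation of the hypersurface $f=0$. For a plane curve with $r$ branches this is the usual $\delta$-invariant, so that
\begin{equation}\label{eq=milnor}
2\delta(f)=\mu(f)+r-1,
\end{equation}
and $\delta$ is constant in $\mu$-constant families. In 1978 Teissier asked whether the constancy of $\mu$ implies that of $\delta$ in every dimension, see \cite{T}, \S 2, 6).

More generally, one may ask which splittings of a singularity persist along its $\mu$-constant stratum. All of them do for the simple elliptic singularities, by a theorem of Looijenga \cite{L}; see \cite{Da} for other unimodal cases. On the other hand, Pham \cite{P} observed that $y^3+x^9$ splits into $E_6+E_8$, while a general $\mu$-constant deformation of it does not.

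Our first result is a criterion for persistence in terms of the spectrum. A {\it weight system} is a sequence $w=(w_1,\dots,w_n)$ of rational numbers in $(0,1/2]$ for which there is a weighted homogeneous polynomial $f_1$ of degree $1$ with an isolated singularity. A germ has {\it type $w$} if, in suitable coordinates, it is the sum of such a polynomial and of terms of weighted degree $>1$. The type is preserved by small $\mu$-constant deformations, see \cite{V1}. We set $|w|=\sum w_j$ and denote by $\Sp(w)$ the set of spectral numbers of these germs. These are the numbers $|w|+\gamma$, where $\gamma$ runs through the degrees occurring in the graded Milnor algebra of $f_1$.

We say that $f$ {\it deforms to} a sequence of types $(w^1,\dots,w^k)$ if every representative of the miniversal deformation of $f=0$ has a fiber containing $k$ distinct singular points of types $w^1,\dots,w^k$.

\begin{thm}\label{thm=1}
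Let $w,w^1,\dots,w^k$ be weight systems in $n$ variables such that
\begin{equation}\label{eq=gap}
\Sp(w^i)\cap\big[\,|w|+1,\ |w^i|+1\big)=\emptyset\qquad\text{for } i=1,\dots,k.
\end{equation}
If one germ of type $w$ deforms to $(w^1,\dots,w^k)$, then every germ of type $w$ does.
\end{thm}

No condition is imposed on the deformation, which may involve terms of any weighted degree. The proof uses the restriction theorem for Hodge ideals of Musta\c t\u a and Popa \cite{MP1} to control the limits of tangent spaces to the stratum defined by $(w^1,\dots,w^k)$. A related global fact is the bound of Dimca and Saito \cite{DS} on the Jacobian syzygies of a projective hypersurface with weighted homogeneous singularities.

A simple singularity is determined by its type, and for these Theorem \ref{thm=1} takes the following form.

\begin{cor}\label{cor1}
Let $w$ be a weight system.

\medskip

\noindent (i) Let $X_1,\dots,X_k$ be simple singularities whose Coxeter numbers $h_i$ satisfy $|w|+1/h_i>(n-1)/2$. Then either all the germs of type $w$ deform to $(X_1,\dots,X_k)$, or none does.

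\medskip

\noindent (ii) If $|w|>n/2-1$, then $\delta$ has the same value for all the germs of type $w$.
\end{cor}

Thus Teissier's question has a positive answer for all semi-weighted homogeneous surface singularities with log canonical threshold $>1/2$, and for all semi-weighted homogeneous rational singularities in $\C^4$. Neither inequality in Corollary \ref{cor1} can be replaced by a weak one, see Remark \ref{rk1}.

Our second result shows that the answer is negative in general. It concerns the ordinary $d$-fold points, i.e. the germs of type $(1/d,\dots,1/d)$.

\begin{thm}\label{thm=2}
Let $n,d\ge 2$. All the ordinary $d$-fold points in $\C^n$ have the same $\delta$ if and only if
$$\frac1n+\frac1d>\frac12 .$$
In particular, for every $n\ge 3$ there is a $\mu$-constant family of isolated singularities in $\C^n$ in which $\delta$ is not constant.
\end{thm}

The ``only if'' part is elementary. It compares classical examples of Chmutov and Segre with a dimension count, which is a variant of Teissier's bound for $\delta$ by the codimension of the Thom stratum, see \cite{T}, loc.~cit. The ``if'' part is a special case of Corollary \ref{cor1}, and it makes this dimension count valid at every point of the $\mu$-constant stratum. In this way we get the following exact values.

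\begin{cor}\label{cor2}
Every ordinary quadruple point in $\C^3$ has $\delta=16$, and every ordinary quintuple point in $\C^3$ has $\delta=31$. Every ordinary triple point in $\C^4$, resp. in $\C^5$, has $\delta=10$, resp. $\delta=15$.
\end{cor}

Nodal deformations of ordinary multiple points were studied recently by Ciliberto and Galati \cite{CG} and by Kloosterman \cite{K}. For quadruple and quintuple points of surfaces, the semicontinuity of the spectrum \cite{St} gives $\delta\le 17$ and $\delta\le 32$. Varchenko's bounds $16$ and $31$ in \cite{V2} concern only deformations of a cone by terms of lower degree, and it is left open in \cite{K} whether $17$ and $32$ can occur. By Corollary \ref{cor2} they cannot.

\section{Basic facts on deformations and Hodge ideals}\label{s1}

\subsection{Weights and versal deformations}\label{s11}

Let $\OO=\C\{x_1,\dots,x_n\}$, with maximal ideal $\mm$, and let $J_f$ be the Jacobian ideal of $f\in\OO$. Suppose that $f$ has type $w$, and choose {\it adapted} coordinates, i.e. coordinates in which $f=f_1+(\text{terms of degree}>1)$ as above. Let $\OO_{\ge\gamma}$ be the ideal generated by the monomials of weighted degree $\ge\gamma$. These ideals induce a filtration on $\OO/J_f$ whose associated graded algebra is $\OO/J_{f_1}$, see \cite{AGV}, Vol.~I, \S 12. In particular the numbers
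$$\mu(w)=\dim \OO/J_f,\qquad e(w)=\dim \OO/(\OO_{\ge 1}+J_f)$$
depend only on $w$.

We use the following standard facts, for which we refer to \cite{GLS}. A germ with Milnor number $\mu$ is $(\mu+1)$-determined, and $\mm^\mu\subset J_f$. Hence adding to $f$ all the polynomials of degree $\le N$ gives a versal deformation as soon as $N\ge\mu$. By the openness of versality, the singular points of a nearby fiber can be deformed independently of each other. Since any isolated singular point deforms to a node, it follows that $\delta(f)\ge k$ if and only if $f$ deforms to $k$ nodes.

\subsection{Hodge ideals and the microlocal V-filtration}\label{s12}

Let $F$ be a regular function on a smooth complex algebraic variety $X$, and assume that its divisor $D$ is reduced. For a rational number $\beta>0$, write $\beta=p+\alpha$ with $p\in\N$ and $0<\alpha\le 1$, and set
\begin{equation}\label{eq=I}
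\I^\beta(F)=I_p(\alpha D)+(F)=\tV^\beta\OO_X+(F).
\end{equation}
Here $I_p(\alpha D)$ is the Hodge ideal defined in \cite{MP1}, $\tV$ is Saito's microlocal V-filtration along $F$, see \cite{S}, and the second equality is \cite{MP2}, Theorem A$'$. We use the same notation for the ideals generated by these in the analytic local rings. Only the two properties below will be needed.

\begin{prop}\label{prop1}
With the above notation, the following hold.

\medskip

\noindent (i) Let $t:X\to\C$ be a smooth morphism, and let $H$ be a fiber of $t$ such that $D|_H$ is a reduced divisor. Then
$$\I^\beta(F|_H)\subset \I^\beta(F)\cdot\OO_H,$$
and equality holds for all but finitely many fibers $H$.

\medskip

\noindent (ii) If the germ $f$ of $F$ at some point has type $w$, then in adapted coordinates at this point one has
$$\tV^\beta\OO+J_f=\OO_{\ge\beta-|w|}+J_f .$$
\end{prop}

The first claim follows from the restriction theorem for Hodge ideals, see \cite{MP1}, Theorem A (vi). The second is the classical description of the V-filtration on the Milnor algebra of a semi-weighted homogeneous germ, see \cite{JKSY}, Section 1. It implies the following.

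\begin{lem}\label{lem1}
Let $f$ be as in Proposition \ref{prop1} (ii).

\medskip

\noindent (i) If $\beta=|w|+1$, then $\OO_{\ge1}\subset \I^\beta(f)+J_f$.

\medskip

\noindent (ii) If $\Sp(w)\cap[\beta,|w|+1)=\emptyset$, then $\I^\beta(f)\subset\OO_{\ge1}+J_f$.
\end{lem}

\proof
The first claim is immediate from \eqref{eq=I}. In the second case, $\OO/J_f$ has no nonzero graded piece of degree $\gamma$ with $\beta-|w|\le\gamma<1$. Therefore $\OO_{\ge\beta-|w|}\subset\OO_{\ge 1}+J_f$, and it remains to note that $f\in\OO_{\ge1}$.
\endproof

\subsection{Limits of tangent spaces}\label{s13}

Let $Y$ be an irreducible variety and $q:Y\to P$ a morphism to a vector space. Assume that $q$ is an immersion on a smooth dense Zariski open subset $Z\subset Y$, and set $T_z=dq(T_zZ)\subset P$ for $z\in Z$. Let $\tY$ be the closure of the graph of $z\mapsto T_z$ in the product of $Y$ with the Grassmannian of $(\dim Y)$-dimensional subspaces of $P$. If $(y,T)\in\tY$, we call $T$ a {\it limit space} at $y$. The next lemma is a weak form of the generic validity of Whitney's condition $(a)$.

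\begin{lem}\label{lem2}
Let $W\subset Y$ be an irreducible locally closed subvariety. At a general point $y\in W$ there is a limit space containing $dq(T_yW)$.
\end{lem}

\proof
Let $R\to\tY$ be a resolution of singularities, and let $\mathcal T\subset R\times P$ be the pull-back of the tautological bundle. The differential of $R\to P$ takes values in $\mathcal T$ on a dense open subset of $R$, hence everywhere. The map $R\to Y$ is surjective, so some irreducible subvariety $W'\subset R$ dominates $W$. By generic smoothness, the tangent space to $W'$ at a general point maps onto the tangent space to $W$, and the claim follows.
\endproof

\section{Proof of Theorem \ref{thm=1}}\label{s2}

We first reformulate the problem in a space of polynomials. Choose $r$ such that, for each $i$, all the monomials in $\mm^{r+1}$ have degree $>1$ with respect to $w^i$. Whether a germ has type $w^i$ depends then only on its $r$-jet. Let $S_i\subset\OO/\mm^{r+1}$ be the set of $r$-jets of type $w^i$. It is obtained by applying coordinate changes to a Zariski open subset of a linear space, so it is constructible and irreducible. Let $S_i^\circ\subset S_i$ be a smooth dense Zariski open subset of its closure. If the $r$-jet of a germ $g$ lies in $S_i^\circ$, then, in coordinates adapted to $g$,
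\begin{equation}\label{eq=tS}
\text{the tangent space to } S_i^\circ \text{ at this jet contains the image of } \OO_{\ge1}+\mm J_g .
\end{equation}
Indeed, the type of $g$ is preserved by adding a small element of $\OO_{\ge 1}$ and by changing the coordinates.

Let $P$ be the space of polynomials of degree $\le N$ on $\C^n$. We take $N\ge k(r+1)$, $N>\mu(w)$, and $N$ so large that $P$ contains all the monomials of $w$-degree $\le 1$. The $w$-degree gives a decomposition $P=P_{<1}\oplus P_{\ge1}$.

Let $A\subset(\C^n)^k$ be the set of $k$-tuples $a=(a_1,\dots,a_k)$ of distinct points. Taking the $r$-jets at these points defines a morphism
$$j:P\times A\to(\OO/\mm^{r+1})^k,$$
which is linear and surjective on each $P\times\{a\}$. It follows that $j^{-1}(\prod S_i^\circ)$ is smooth, irreducible and dense in $j^{-1}(\prod S_i)$. Let
$$Y\subset P\times(\C^n)^k$$
be their common closure, and let $q:Y\to P$ be the projection. A polynomial has finitely many isolated singular points, so $q$ is an immersion on a dense Zariski open subset $Z$ of $j^{-1}(\prod S_i^\circ)$. We are thus in the situation of \ref{s13}.

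By \ref{s11}, every germ of type $w$ is equivalent to an element of $P_{\ge 1}$ whose part of degree $1$ has an isolated singularity. Moreover, a polynomial $f\in P$ of type $w$ at the origin deforms to $(w^1,\dots,w^k)$ if and only if $(f,0)\in Y$. So we assume that $(f,0)\in Y$ for one such element $f=f_1+\cdots$ of $P_{\ge1}$, and we have to prove that
\begin{equation}\label{eq=goal}
P_{\ge1}\times\{0\}\subset Y.
\end{equation}

For a real number $\lambda>0$, set $\lambda^wx=(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n)$ and
$$(\sigma_\lambda F)(x)=\lambda^{-1}F(\lambda^wx).$$
The operator $\sigma_\lambda$ multiplies the terms of $w$-degree $\gamma$ by $\lambda^{\gamma-1}$. Since it does not change the types of the singular points, $Y$ is invariant under
\begin{equation}\label{eq=act}
(F,a_1,\dots,a_k)\mapsto(\sigma_\lambda F,\lambda^{-w}a_1,\dots,\lambda^{-w}a_k).
\end{equation}
As $\sigma_\lambda f\to f_1$ for $\lambda\to0$, the point $y_0=(f_1,0)$ belongs to $Y$. We study $Y$ near this point in three steps.

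\begin{lem}\label{lem3}
Let $z=(F,a)\in Z$, $G\in P$ and $\beta=|w|+1$. If the germ of $G$ at $a_i$ lies in $\I^\beta(F)+J_F$ for all $i$, then $G\in T_z$.
\end{lem}

\proof
The germ of $F$ at $a_i$ has type $w^i$. By \eqref{eq=gap} and Lemma \ref{lem1} (ii), the germ of $G$ lies in $\OO_{\ge1}+J_F$, where $\OO_{\ge1}$ refers to $w^i$ and to adapted coordinates at $a_i$. Hence there is a vector $v_i\in\C^n$ such that
$$G+\partial_{v_i}F\in\OO_{\ge1}+\mm J_F\qquad\text{at } a_i .$$
The differential of $j$ at $z$ sends $(G,v_1,\dots,v_k)$ to the $r$-jets of these germs. By \eqref{eq=tS}, this vector is therefore tangent to $Z$.
\endproof

The next step is the main one. It uses both halves of the restriction theorem: the inclusion on a special fiber, and the equality on the general fibers.

\begin{lem}\label{lem4}
Every limit space $T$ at $y_0$ contains $P_{\ge1}$.
\end{lem}

\proof
The graph over $Z$ is Zariski open and dense in $\tY$. Hence there are a smooth connected algebraic curve $C$, a point $o\in C$ and a morphism
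$$C\to\tY,\qquad c\mapsto(F_c,a(c),T_c),$$
which sends $o$ to $(y_0,T)$ and $C\setminus\{o\}$ into this graph. After shrinking $C$, there is an \'etale function $t:C\to\C$ vanishing only at $o$.

Consider the regular function $F(x,c)=F_c(x)$ on $\C^n\times C$. Since $F_o=f_1$ is reduced, the divisor of $F$ is reduced on a Zariski open neighborhood $X$ of $\C^n\times\{o\}$. Set $\beta=|w|+1$, and let $J\subset\C\{x,t\}$ be the ideal generated by $\partial F/\partial x_1,\dots,\partial F/\partial x_n$.

Let $g\in P_{\ge1}$. By Lemma \ref{lem1} (i) we have $g\in\I^\beta(f_1)+J_{f_1}$. The inclusion in Proposition \ref{prop1} (i), applied to the fiber $t=0$ of $X$, shows that $g$ extends to a germ
\begin{equation}\label{eq=ext}
G=g+tG'\in\I^\beta(F)+J,\qquad G'\in\C\{x,t\}.
\end{equation}
By the Weierstrass finiteness theorem, $\C\{x,t\}/J$ is a finite $\C\{t\}$-module. It is generated by the image of $P$, by Nakayama's lemma. So, after modifying $G'$ by an element of $J$, we may assume that $G'\in P\otimes\C\{t\}$. Then $G_c=G(\cdot,c)$ belongs to $P$, and $G_c\to g$ for $c\to o$.

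Now let $c\ne o$ be close to $o$. The points $(a_i(c),c)$ lie in the neighborhood of $(0,o)$ where \eqref{eq=ext} holds, and we have equality in Proposition \ref{prop1} (i) for the fiber of $t$ through them. Hence the germ of $G_c$ at each $a_i(c)$ lies in $\I^\beta(F_c)+J_{F_c}$. Lemma \ref{lem3} gives $G_c\in T_c$. Letting $c$ tend to $o$, we get $g\in T$.
\endproof

Let $\pi:Y\to P_{\ge1}$ be the composition of $q$ with the projection along $P_{<1}$.

\begin{lem}\label{lem5}
The image under $\pi$ of any neighborhood of $y_0$, in the classical topology, is a neighborhood of $f_1$ in $P_{\ge1}$.
\end{lem}

\proof
By Lemma \ref{lem4}, all the limit spaces at $y_0$ satisfy
\begin{equation}\label{eq=trans}
T+P_{<1}=P.
\end{equation}
This is an open condition on $T$, and $\tY\to Y$ is proper. So \eqref{eq=trans} holds for all the limit spaces at all the points of a Zariski open neighborhood $Y'$ of $y_0$. Moreover $q^{-1}(f_1)=\{y_0\}$, because the origin is the only critical point of $f_1$. Hence we may assume that $q$ has finite fibers on $Y'$.

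Let $W$ be an irreducible component of $\pi^{-1}(f_1)\cap Y'$, and let $y\in W$ be a general point. The space $dq(T_yW)$ has dimension $\dim W$ and is contained in $P_{<1}$. By Lemma \ref{lem2} it is also contained in a limit space $T$ at $y$. Using \eqref{eq=trans}, we obtain
$$\dim W\le\dim(T\cap P_{<1})=\dim Y-\dim P_{\ge1}.$$
Thus the fibers of $\pi$ have the least possible dimension near $y_0$. Since $Y$ is pure-dimensional and $P_{\ge 1}$ is smooth, the claim follows from Remmert's open mapping theorem, see \cite{F}, Chapter 3.
\endproof

We can now prove \eqref{eq=goal}. Let $U$ be a bounded neighborhood of $y_0$ in $Y$, and let $U'\subset\pi(U)$ be an open neighborhood of $f_1$. Take any $h\in P_{\ge1}$ whose part $h_1$ of degree $1$ lies in $U'$. For small $\lambda$ we have $\sigma_\lambda h\in U'$, so there is a point
$$(\sigma_\lambda h+u_\lambda,\ a_\lambda)\in U,\qquad u_\lambda\in P_{<1}.$$
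Applying \eqref{eq=act} with $1/\lambda$ in place of $\lambda$, we get
$$(h+\sigma_{1/\lambda}u_\lambda,\ \lambda^wa_\lambda)\in Y.$$
Here $u_\lambda$ and $a_\lambda$ are bounded, and $\sigma_{1/\lambda}$ multiplies a term of degree $\gamma<1$ by $\lambda^{1-\gamma}$. So these points tend to $(h,0)$ as $\lambda\to0$, and $(h,0)\in Y$. The Zariski closed set $\{h\in P_{\ge1}\mid(h,0)\in Y\}$ has therefore a nonempty interior, and so it is the whole of $P_{\ge1}$. Theorem \ref{thm=1} is proved.

\subsection{Proof of Corollary \ref{cor1}}
The largest spectral number of a simple singularity in $n$ variables with Coxeter number $h$ is $(n+1)/2-1/h$, see \cite{AGV}, Vol.~II, \S 13.3. The inequality in (i) says that this number is smaller than $|w|+1$, so it implies \eqref{eq=gap}. A node has $h=2$, and (ii) follows from (i) and \ref{s11}.

\section{Proof of Theorem \ref{thm=2}}\label{s3}

For $w=(1/d,\dots,1/d)$, the inequality $|w|>n/2-1$ is equivalent to $1/n+1/d>1/2$. So one implication follows from Corollary \ref{cor1}. For the converse we use the dimension count mentioned in the Introduction.

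\begin{lem}\label{lem6}
Let $w$ be any weight system and let $X_1,\dots,X_k$, $k\ge2$, be simple singularities. If every germ of type $w$ deforms to $(X_1,\dots,X_k)$, then
$$\mu(X_1)+\dots+\mu(X_k)<e(w).$$
\end{lem}

\proof
We use the variety $Y$ of Section \ref{s2}, whose definition does not involve \eqref{eq=gap}. For $r$ large, $S_i$ is a single orbit, of codimension $\mu(X_i)+n$. Hence
$$\dim Y=\dim P-\sum\mu(X_i).$$
Let $S\subset P=\OO/\mm^{N+1}$ be the set of polynomials of type $w$ at the origin. As in \eqref{eq=tS}, its codimension is at most $\dim\OO/(\OO_{\ge1}+\mm J_f)\le e(w)+n$. By assumption, and since $Y$ is invariant under translations, $Y$ contains all the points
$$(h(x-b),b,\dots,b),\qquad h\in S,\ b\in\C^n.$$
They form a set of dimension at least $\dim P-e(w)$. This set lies in the proper closed subset $a_1=a_2$ of the irreducible variety $Y$, so its dimension is smaller than $\dim Y$.
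\endproof

For ordinary $d$-fold points, the number $e(w)$ is
$$e(n,d)=\binom{n+d-1}{n}-n.$$
Let $d\ge 3$. Applying Lemma \ref{lem6} to $e(n,d)$ nodes, we see that
\begin{equation}\label{eq=gen}
\delta(h)<e(n,d)
\end{equation}
for some ordinary $d$-fold point $h$. Since $Y$ is closed, \eqref{eq=gen} then holds on a dense Zariski open subset of $P_{\ge1}$.

Assume now that $1/n+1/d\le1/2$. It is enough to find an ordinary $d$-fold point $f$ with $\delta(f)\ge e(n,d)$. Indeed, for general $g\in P_{\ge1}$, the family $f+sg$ is then $\mu$-constant near $s=0$, and $\delta$ jumps at $s=0$.

If $G$ is a polynomial of degree $d$ whose leading form $G_d$ has an isolated singularity, the deformation $t^dG(x/t)$ shows that
\begin{equation}\label{eq=cone}
\delta(G_d)\ge\#\operatorname{Sing}\{G=0\}.
\end{equation}
This applies to any hypersurface in $\PP^n$ with isolated singularities, by taking a general hyperplane at infinity. For instance, let $m\in\{1,2\}$ have the parity of $n+1$, and consider the cubic
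\begin{equation}\label{eq=segre}
m^2(x_0^3+\dots+x_n^3)=(x_0+\dots+x_n)^3,
\end{equation}
which for $m=1$ is the Segre cubic. Its singular points are given by $x_i=\pm1$ and $\sum x_i=m$. Their number is $10$, $15$, $35$ for $n=4,5,6$. Since $e(6,3)=22$, this settles the case $(n,d)=(6,3)$.

In the other cases we use Chmutov's hypersurfaces, see \cite{AGV}, Vol.~II. The Chebyshev polynomial $T_d$ has $a=\lfloor d/2\rfloor$ critical points with value $-1$ and $b=\lfloor(d-1)/2\rfloor$ critical points with value $1$. So the hypersurface $\sum_i T_d(x_i)=n-2l$ has $\binom nl a^lb^{n-l}$ singular points, and \eqref{eq=cone} gives
$$\delta(x_1^d+\dots+x_n^d)\ge c(n,d):=\max_l\binom nl a^lb^{n-l}.$$
The following estimate therefore finishes the proof of Theorem \ref{thm=2}.

\begin{lem}\label{lem7}
If $1/n+1/d\le1/2$ and $(n,d)\ne(6,3)$, then $c(n,d)\ge e(n,d)$.
\end{lem}

\proof
We use induction on $n$, for fixed $d$. The initial cases are $n=3$ for $d\ge6$, $n=4$ for $d=4,5$, and $n=7$ for $d=3$. For $n=3$ we have $c(3,d)\ge3a^2b$ with $a\ge3$, and
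$$3\big(3a^2b-e(3,d)\big)=
\begin{cases}
(a-3)(5a^2-2)+3&\text{if } d=2a,\\
(a-3)(5a^2+3a-2)&\text{if } d=2a+1.
\end{cases}$$
Both expressions are nonnegative. For $(n,d)=(4,4)$, $(4,5)$, $(7,3)$, the pairs $(c,e)$ are $(32,31)$, $(96,66)$, $(35,29)$.

Suppose that the maximum defining $c(n,d)$ is attained at $l$. Comparing with the terms of index $l+1$ and $l$ for $n+1$, we get
$$\frac{c(n+1,d)}{c(n,d)}\ge(n+1)\max\Big(\frac a{l+1},\frac b{n+1-l}\Big)\ge(n+1)\frac{a+b}{n+2}\ge\frac45(d-1).$$
In our range, either $d\ge4$ and $n\ge3$, or $d=3$ and $n\ge7$. In both cases
$$\binom{n+d-1}{n}\ge5n\qquad\text{and}\qquad\frac{n+d}{n+1}\le\frac{16}{25}(d-1).$$
It follows that
$$e(n+1,d)\le\frac{n+d}{n+1}\binom{n+d-1}{n}\le\frac{16}{25}(d-1)\cdot\frac54\,e(n,d)=\frac45(d-1)\,e(n,d),$$
which gives the induction step.
\endproof

\subsection{Proof of Corollary \ref{cor2}}
The pairs $(n,d)=(3,4)$, $(3,5)$, $(4,3)$, $(5,3)$ satisfy $1/n+1/d>1/2$. So in each case $\delta$ has the same value for all ordinary $d$-fold points. By \eqref{eq=gen}, this value is at most $e(n,d)-1$, i.e. at most $16$, $31$, $10$, $15$ respectively. The opposite inequalities follow from \eqref{eq=cone}, applied to a Kummer quartic, to a Togliatti quintic with $31$ nodes (see \cite{B}), and to the cubics \eqref{eq=segre}.

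\begin{rk}\label{rk1}
The pairs $(n,d)=(3,6)$, $(4,4)$, $(6,3)$ show that Corollary \ref{cor1} (ii) can fail when $|w|=n/2-1$. For example, $x^6+y^6+z^6$ has $\delta\ge54$, while a general ordinary sextuple point has $\delta\le52$.

For (i), a boundary case occurs already in Pham's family, where $w=(1/9,1/3)$ and $e(w)=14$. The curve $y^3+x^3(x-t)^3y=0$ has two points of type $E_7$ for $t\neq 0$, so $y^3+x^6y$ deforms to $(E_7,E_7)$. By Lemma \ref{lem6}, a general germ of type $w$ does not. Here $h=18$ and $|w|+1/h=1/2=(n-1)/2$. On the other hand, by Corollary \ref{cor1}, every splitting into simple singularities with Coxeter numbers $<18$ persists in the whole of this family.
\end{rk}

\begin{rk}\label{rk2}
For a germ of type $w$, the number $|w|$ is the minimal exponent. One may therefore ask whether $\delta$ is constant in every $\mu$-constant family with minimal exponent $>n/2-1$. This holds for plane curves by \eqref{eq=milnor}. Our proof uses the action \eqref{eq=act} in an essential way, and we leave this question open for germs which are not semi-weighted homogeneous.
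\end{rk}

\end{document}
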